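\documentclass[12pt]{article}
\usepackage{amssymb,amsthm,amsmath}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem*{Remark*}{Remark}

\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\gen}[1]{\langle#1\rangle}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\cE}{\mathcal E}
\newcommand{\alt}{\mathcal A}
\newcommand{\sym}{\mathcal S}
\newcommand{\M}[1]{\mathrm M_{#1}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Red}{Red}
\DeclareMathOperator{\Exc}{Exc}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\AGL}{AGL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\PGL}{PGL}
\DeclareMathOperator{\gL}{\Gamma L}
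\DeclareMathOperator{\AgL}{A\Gamma L}
\DeclareMathOperator{\PgL}{P\Gamma L}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\cor}{cor}

\begin{document}
\title{Sharp Finiteness Criteria for Hilbert's Irreducibility Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $f(t,X)\in\Q(t)[X]$ be irreducible of degree $n$. Rational subfields of its root field produce integers $\bar t$ with $f(\bar t,X)$ reducible. We show that these account for all but finitely many such $\bar t$, for every $f$ of degree $n$, if and only if $n$ is squarefree and is not divisible by $5$, by $14$, or by any $\binom mj$ with $2\le j\le m-2$. This carries a theorem of P.~M\"uller from the primes to the exact set of degrees, which has positive density. We solve the same problem for specializations in arbitrary finitely generated rings.

We also sharpen M\"uller's theorems on primitive and on doubly transitive Galois groups. In the first case we determine the possible actions of a non-abelian socle and the exact set of exceptional degrees. In the second case we prove that infinitely many reducible specializations force the root field to be rational.
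\end{abstract}

\section{Introduction}

Throughout, $k$ is a finitely generated field of characteristic $0$ and $R$ is a finitely generated subring. We say that we work \emph{over $\Z$} if $k=\Q$ and $R=\Z$. Let $f(t,X)\in k(t)[X]$ be irreducible of degree $n\ge2$, with a root $x$. We write $\Red_f(R)$ for the set of $\bar t\in R$ at which $f(\bar t,X)$ is defined and reducible over $k$.

There is one obvious source of such specializations. If the root field $k(t,x)$ contains a rational field $k(z)\supsetneq k(t)$, with $t=g(z)$, then almost all elements of $g(k)\cap R$ lie in $\Red_f(R)$. Let $\Exc_f(R)$ be what remains of $\Red_f(R)$ after all these value sets are removed. If there is no such subfield, then $\Exc_f(R)=\Red_f(R)$. If the Galois group of $f$ is primitive, then, up to a finite set, $\Exc_f(R)$ consists of the $\bar t$ for which $f(\bar t,X)$ is reducible but has no root in $k$.

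M\"uller \cite{Mu02} proved three finiteness theorems which assume nothing about the shape or the ramification of $f$. They concern prime degrees, doubly transitive groups, and primitive groups. We improve all three.

His prime degree theorem (see also \cite{Mu99}) says that if $n$ is an odd prime and $\Red_f(\Z)$ is infinite, then the root field is that of a polynomial $h(X)-t$. Call $n$ \emph{plain} if it is squarefree and has no divisor $\binom mj$ with $2\le j\le m-2$. In Section \ref{SS:Deg} we show that $\Exc_f(\Z)$ is finite for all $f$ of degree $n$ precisely when $n$ is plain and divisible by neither $5$ nor $14$. If we only ask, as M\"uller does, for a subfield of the kind predicted by Siegel's theorem, then the exact condition is that $n$ is plain and not divisible by $14$. If $k$ and $R$ vary too, then $\Exc_f(R)$ is always finite precisely when $n=2$, or $n$ is plain and prime to $2\cdot5\cdot7\cdot11\cdot13\cdot31$. These results need no hypothesis on the Galois group or the genus.

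For a doubly transitive group and infinite $\Red_f(R)$, M\"uller showed that the root field has genus $0$, and left open whether it is rational. We prove in Section \ref{SS:Doubly} that it is. The more general question on arithmetically equivalent fields, which he raised in this connection, has a negative answer.

For a primitive group and infinite $\Red_f(R)$, his theorem restricts the composition factors. In Section \ref{SS:Prim} we restrict the action. If the group is not affine, then its socle $T^\ell$ acts on a cartesian power $\Gamma^\ell$, and apart from finitely many pairs $(T,\Gamma)$, the group $T$ is alternating and acts on subsets. Over $\Z$ there are exactly five further pairs. Moreover, a primitive $f$ of degree $n$ with infinite $\Exc_f(\Z)$ exists if and only if $n=5$, or $n=m^\ell$ with $m\ge3$, $\ell\ge2$, or $n=\binom mj$ with $2\le j<m/2$. This statement includes the affine groups, but we do not list these groups themselves.

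Much of the work since \cite{Mu02} concerns $f=h(X)-t$, where the description of $\Exc_f(\Z)$ is Fried's Hilbert--Siegel problem. The indecomposable case is due to Fried and D\`ebes \cite{Fr74}, \cite{DF}. After work of K\"onig and Neftin \cite{KN} and of Behajaina, K\"onig and Neftin \cite{BKN}, the problem was solved by K\"onig \cite{Ko}. Monderer and Neftin \cite{MN} treat alternating and symmetric Galois groups of large degree, even for specializations in $k$.

For general $f$ we know nothing about the root field, so all the geometric information has to come from the rational functions supplied by Siegel's theorem. Our main tool, Lemma \ref{L:normal}, finds a minimal normal subgroup of the monodromy group of such a function, decomposable or not, whose orbits can be described. It rests on M\"uller's lists \cite{Mu95}, \cite{Mu13} for the indecomposable case, and hence on the classification of the finite simple groups. Facts about individual simple groups are taken from \cite{Atlas} and \cite{Brauer}.

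\section{Galois Theoretic Preparation}

\subsection{Siegel subgroups}

Let $L/k(t)$ be a finite Galois extension with group $A$. Let $D$ and $I=\gen\sigma$ be the decomposition and inertia group of a place above $t\mapsto\infty$. The \emph{monodromy group} of $g\in k(Z)$ is $\Gal(g(Z)-t/k(t))$. The word \emph{geometric} refers to groups over $\bar k(t)$. The \emph{index} of a permutation is its degree minus its number of cycles.

\begin{Definition}
A non-constant $g\in k(Z)$ has \emph{Siegel type} if it has at most two poles in $\mathbb P^1(\bar k)$. Over $\Z$ we also require that, if there are two poles, they are real and algebraically conjugate. A \emph{Siegel field} is a field $k(z)\supsetneq k(t)$ where $t=g(z)$ and $g$ has Siegel type. A \emph{Siegel subgroup} of $A$ is a subgroup whose fixed field is a Siegel field.
\end{Definition}

By the theorem of Siegel and Lang, $g(k)\cap R$ is finite unless $g$ has Siegel type \cite[Proposition 3.2]{Mu02}.

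\begin{Lemma}\label{L:basic}
Let $S$ be a Siegel subgroup with fixed field $k(z)$, and let $S\le U\le A$.
\begin{itemize}
\item[(a)] $\sigma$ has at most two cycles on $A/S$. Over $\Z$ the group $D$ is transitive on $A/S$, so these cycles have equal length and $[A:S]$ divides $2\abs I$.
\item[(b)] $U$ is a Siegel subgroup unless $U=A$.
\item[(c)] The fixed field of $U$ is $k(y)$ with $y=h(z)$, and $U$ induces on $U/S$ the monodromy group of $h$. If $\sigma$ is transitive on $A/U$, we can choose $y$ such that $t$ is a polynomial in $y$ and $h$ has Siegel type. Otherwise the monodromy group of $h$ has a cyclic regular normal subgroup, and so is solvable.
\end{itemize}
\end{Lemma}

\begin{proof}
For (a) see \cite[Lemma 3.4]{Mu02}. L\"uroth's theorem gives $t=g_1(y)$ and $y=h(z)$. The poles of $g_1$ are the images under $h$ of the poles of $g_1\circ h$, which proves (b). If $g_1$ has one pole, move it to $\infty$. If it has two, then $h$ is totally ramified above both, so its geometric monodromy group is cyclic.
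\end{proof}

For subgroups $H$ and $S$, the condition $HS\ne A$ means that $S$ is intransitive on $A/H$, or equivalently that $H$ is intransitive on $A/S$.

\begin{Lemma}\label{L:Red}
Let $L$ be the splitting field of $f$, and let $H$ be the stabilizer of $x$.
\begin{itemize}
\item[(a)] If $\Red_f(R)$ is infinite, there is a Siegel subgroup $S$ with $HS\ne A$.
\item[(b)] Suppose that each such $S$ lies, together with a conjugate of $H$, in a proper subgroup of $A$. Then $\Exc_f(R)$ is finite.
\end{itemize}
\end{Lemma}

\begin{proof}
By \cite[Proposition 2.1]{Mu02}, the set $\Red_f(R)$ differs by a finite set from the union of the sets $g(k)\cap R$, where $t=g(z)$ and $k(z)\subseteq L$ runs through the Siegel fields over which $f$ is reducible. This gives (a). In (b), each such $g$ has the form $g_1\circ h$, where $g_1$ belongs to a rational subfield of $k(t,x)$ which properly contains $k(t)$.
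\end{proof}

\subsection{Multiples of the degree}

\begin{Lemma}\label{L:mult}
For each $s\ge1$ there is an irreducible $\tilde f\in k(t)[X]$ of degree $sn$ with the following properties. Its root field contains $k(t,x)$ and has the same rational subfields containing $k(t)$, and almost all elements of $\Red_f(R)$ lie in $\Red_{\tilde f}(R)$.
\end{Lemma}

\begin{proof}
Put $E=k(t,x)$. Choose a separable $u\in k[t]$ of degree $2sn$ none of whose roots is a branch point of $E$, and let $\tilde f$ define $\tilde E=E(\sqrt[s]u)$. Then $\tilde E/E$ is totally ramified at all places above the roots of $u$. If $k(t)\subseteq F\subseteq\tilde E$ and $F\nsubseteq E$, then $FE/E$ is ramified at these places, so each root of $u$ is a branch point of $F$. A rational function of degree at most $sn$ has fewer than $2sn$ branch points, so $F$ is not rational. Finally, $\tilde f$ is reducible over every field $k(z)$ over which $f$ is reducible.
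\end{proof}

\section{Monodromy Groups of Siegel Functions}

\subsection{Indecomposable functions}

Let $\cE$ consist of the simple groups
\begin{gather*}
\alt_5,\ \alt_6,\ \alt_8,\ \PSL_2(q)\ (q=7,8,11,13),\ \PSL_3(3),\ \PSL_3(4),\\
\PSL_4(3),\ \PSL_5(2),\ \PSL_6(2),\ \M{11},\ \M{12},\ \M{22},\ \M{23},\ \M{24}.
\end{gather*}
We need only the following coarse form of M\"uller's classification.

\begin{Proposition}\label{P:list}
Let $h\in k(Z)$ be functionally indecomposable, of Siegel type and of degree $m>1$, with monodromy group $B$. Then one of the following holds.
\begin{itemize}
\item[(a)] $B$ is affine. Either $m$ is prime and $h$ has one pole, or $m$ divides one of $64$, $81$, $25$, $49$.
\item[(b)] $\alt_m\le B$ and $m\ge5$.
\item[(c)] $B=B_0\wr C_2$ in product action, with $m=a^2$ and $a\ge5$. Here $B_0=\sym_a$, or $B_0=\PGL_2(p)$ with $p=a-1$ prime and $\PSL_2(p)\in\cE$.
\item[(d)] $B$ is almost simple with socle $T\in\cE$, and $m\le63$. If $T=\M{23}$, then $m=23$.
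\end{itemize}
If $h$ has one pole, then (c) does not occur, and in (a) the degree is prime or $4$. Over $\Z$, case (c) does not occur, in (a) the degree is prime or divides $16$, and in (d) we may assume that $(T,m)$ is $(\alt_5,6)$, $(\alt_5,10)$, $(\alt_6,10)$ or $(\PSL_2(8),9)$.
\end{Proposition}

\begin{proof}
The primitive groups containing an element with one or two cycles are listed in \cite[Theorem 4.1]{Feit} and \cite[Theorem 3.3]{Mu13}. Each non-abelian composition factor of $B$ is alternating or lies in $\cE$, see \cite[Theorem 6.1]{Mu02}. For non-affine $B$ this leaves (b), (c) and (d). The restrictions over $\Z$ are in \cite{Mu95} for one pole and in \cite[Section 5]{Mu13} for two. (These results are stated for functions with infinitely many values in a finitely generated ring, or in $\Z$. They apply because $h$ becomes a Laurent polynomial over an extension of degree at most $2$, and because over $\Z$ a scalar multiple of $h$ takes infinitely many integer values, by Pell's equation in the case of two poles.)

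We explain the bounds in (a) for two poles. Let $m=p^e>3$. The geometric monodromy group $G$ is primitive \cite[Theorem 3.5]{Mu02}. The inertia generators at the finite branch points, of orders $e_i$, have total index $m$. If all non-trivial elements of $G$ fixed fewer than $m/7$ points, we would get $\sum(1-1/e_i)<7/6$. Then $G$ would be cyclic or dihedral, and would have no element with two cycles. Hence $p\le7$, and $m\le49$ if $B\le\AgL_1(m)$. In the other affine cases of \cite[Theorem 3.3]{Mu13} we have $m=p^2$, or $m\le25$, or $m=q^d$ with $d\ge2$ and $\GL_d(q)$ normal in a point stabilizer. The restriction on the composition factors now gives (a).

Over $\Z$ the two cycles have equal length, so $p=2$. Since $\AGL_e(2)\le\GL_{e+1}(2)$, we have
\begin{equation}\label{E:order}
\text{$\AGL_e(2)$ contains an element of order $2^{e-1}$ only if $e\le4$.}
\end{equation}
Thus $m$ divides $16$.
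\end{proof}

\subsection{Decomposable functions}

A subgroup of $A$ is \emph{core-free} if it contains no non-trivial normal subgroup of $A$.

\begin{Lemma}\label{L:two}
Let $S$ be a Siegel subgroup, and let $U>S$ be core-free. Then $[U:S]=2$, and $\sigma$ is transitive on $A/U$.
\end{Lemma}

\begin{proof}
The element $\sigma$ has the same order on $A/S$ as on $A/U$. If it had two cycles on $A/U$, then both cycle lengths would be multiplied by $[U:S]$ on $A/S$, and so would the order. Hence $\sigma$ is transitive on $A/U$, and $[A:S]\le2\abs I=2[A:U]$.
\end{proof}

\begin{Lemma}\label{L:normal}
Let $S$ be a core-free Siegel subgroup. Then $A$ has a minimal normal subgroup $N$ such that one of the following holds for $M=SN$ and the $N$-orbit $\Delta_0=M/S$.
\begin{itemize}
\item[(i)] $N$ is abelian, and $\abs{\Delta_0}$ is prime or divides one of $64$, $81$, $25$, $49$. Over $\Z$ it is prime or divides $16$.
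\item[(ii)] $N=T_1\times\dots\times T_\ell$ with $T_i\cong T$ non-abelian simple, and $N$ acts on $\Delta_0$ through $T_1$. Either $T=\alt_m$ acts naturally, or $T\in\cE$, with $\abs{\Delta_0}=23$ if $T=\M{23}$. Over $\Z$ the action is natural, or $(T,\abs{\Delta_0})$ is one of
\[
(\alt_5,6),\ (\alt_5,10),\ (\alt_5,12),\ (\alt_6,10),\ (\alt_6,20),\ (\PSL_2(8),9).
\]
\item[(iii)] $N=T_1\times\dots\times T_\ell$ with $T_i\cong T$ non-abelian simple. The group $M$ induces on $\Delta_0$ a group as in Proposition \ref{P:list}(c), and $N$ acts through $T_1\times T_2$ as its socle. This does not occur over $\Z$.
\end{itemize}
In (ii) and (iii), $N$ does not act regularly on $\Delta_0$, and $\sigma$ is transitive on $A/M$.
\end{Lemma}

\begin{proof}
Let $U$ be maximal among the core-free subgroups containing $S$, and let $P$ be minimal among the subgroups properly containing $U$. Then $P=UN$ for a minimal normal subgroup $N$ of $A$. The group $B$ induced on $P/U$ is primitive. By Lemma \ref{L:basic} it is solvable of prime degree, or it appears in Proposition \ref{P:list}. So $B$ has a unique minimal normal subgroup, which contains its own centralizer and therefore equals the image of $N$. If $U=S$, we obtain (i), (ii) or (iii).

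Let $U\ne S$. By Lemma \ref{L:two}, the group $B$ belongs to a function with one pole, and the $N$-equivariant surjection $\Delta_0\to P/U$ has fibers of size $1$ or $2$. If $N$ is abelian, then the prime power $\abs{\Delta_0}$ is a prime, $4$ or $8$. Otherwise $N$ acts on $P/U$ through one factor $T_1$. The other factors are perfect, so they act trivially on $\Delta_0$ too. Fibers of size $2$ require that a point stabilizer of $T_1$ on $P/U$ has a subgroup of index $2$. This excludes the natural action of $\alt_m$, as well as $\M{23}$, and $\PSL_2(8)$ in degree $9$. The pair $(\alt_5,10)$ does not occur with one pole, as $\sym_5$ has no element of order $10$. Thus (ii) holds.

The point stabilizers in the non-abelian socles of Proposition \ref{P:list} have order greater than $2$, which gives the non-regularity. The last assertion follows from Lemma \ref{L:basic}(c).
\end{proof}

\section{Intransitive Subgroups of Plain Index}

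The next proposition is the group theoretic core of the results on the degree. Its first step, the passage to a maximal pair, goes back to Fried \cite{Fr73}; compare the minimally reducible pairs of \cite{BKN}, \cite{Ko}. Note that a plain number is divisible by none of $4$, $6$, $9$, $10$, $15$.

\begin{Proposition}\label{P:plain}
Let $H<A$ have plain index $n$, and let $S$ be a Siegel subgroup with $HS\ne A$. Assume that
\begin{itemize}
\item[(I)] we work over $\Z$ and $14\nmid n$, or
\item[(II)] $n$ is prime to $2\cdot5\cdot7\cdot11\cdot13\cdot31$.
\end{itemize}
Then $S$ and a conjugate of $H$ lie in a common proper subgroup of $A$, or $H$ lies in a Siegel subgroup of index $5$.
\end{Proposition}

\begin{proof}
We use induction on $\abs A$. The hypotheses pass to divisors of $n$, so we may enlarge $H$ and $S$ until the pair is maximal subject to $HS\ne A$. A normal subgroup of $A$ which lies in one of the two groups then lies in the other. If it is non-trivial, we factor it out and apply induction. So assume that $H$ and $S$ are core-free.

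Take $N$, $M$ and $\Delta_0\subseteq\Delta=A/S$ from Lemma \ref{L:normal}. By maximality $A=HNS=HM$, so $H$ permutes the $N$-orbits on $\Delta$ transitively. Consequently $H\cap M$ is intransitive on $\Delta_0$, and $H\cap N$ is intransitive on every $N$-orbit. Moreover, $[N:H\cap N]=[HN:H]$ divides $n$.

\medskip\noindent\emph{Case (iii).} Here (II) holds, so $[M:H\cap M]=n$ is odd. Hence some element of $H\cap M$ interchanges $T_1$ and $T_2$. The image of $H\cap N$ in $T_1\times T_2$ is a proper subgroup whose index divides $n$. Its two projections have the same index, so both are surjective because $n$ is squarefree. Thus the image is a diagonal subgroup, of even index $\abs T$. This is a contradiction.

\medskip\noindent\emph{Case (ii).} As $M$ normalizes $T_1$, the group $H$ permutes the $T_i$ transitively. So the projections of $H\cap N$ to the $T_i$ have a common index $d>1$, and $d^\ell$ divides $n$. Hence $N=T$ and $d=[T:H\cap T]$.

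Suppose that $T=\alt_m$ acts naturally. If $H\cap T$ stabilizes a set of size $j$, then $\binom mj$ divides $d$. So $H\cap T$ has orbit lengths $1$ and $m-1$, and $m\ne6$.

Suppose that $T\in\cE$ and (II) holds. The prime divisors of $\abs T$ are among $2,3,5,7,11,13,31$, apart from the prime $23$ for $\M{23}$ and $\M{24}$. So $d$ is $23$ or $69$. The group $\M{24}$ has no subgroup of such an index, and in $\M{23}$ only the point stabilizers have one.

In both situations $H\cap T$ lies in exactly one point stabilizer $T_\delta$, $\delta\in\Delta_0$, and $\Aut(T)$ permutes these stabilizers. So the proper subgroup $N_A(T_\delta)$ contains $H$. It also contains the stabilizer of $\delta$ in $A$, which is conjugate to $S$.

There remain the six other actions over $\Z$. The maximal subgroups of $\alt_6$ have index $6$, $10$ or $15$, and those of $\PSL_2(8)$ have index $9$, $28$ or $36$. In $\alt_5$ the only plain index greater than $1$ is $5$. So $T=\alt_5$ and $H\cap T=\alt_4$. This subgroup is transitive in degrees $6$ and $12$, so $\abs{\Delta_0}=10$. The group $Y=N_A(H\cap T)$ contains $H$ and has index $5$. As $S\cap T$ has orbit lengths $2$ and $3$ on $A/Y$, the group $S$ stabilizes a $2$-subset of $A/Y$. So the stabilizer of this subset is a Siegel subgroup of index $10$, and by Lemma \ref{L:basic}(a), $\sigma$ is a $5$-cycle on $A/Y$. The permutation character on points is a summand of that on $2$-subsets, so the fixed field of $Y$ has genus $0$ by \cite[Lemma 5.12]{Mu02}. Its unique place above $t\mapsto\infty$ is rational. Hence $Y$ is a Siegel subgroup.

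\medskip\noindent\emph{Case (i).} Here $N$ is an elementary abelian $p$-group, and $H\cap N$ has index $p$ in $N$. Being intransitive on each $N$-orbit, $H\cap N$ contains all the stabilizers $N_\delta$, $\delta\in\Delta$. These generate a normal subgroup of $A$, so they are trivial. Thus $\abs N=\abs{\Delta_0}$.

Suppose that $\abs N>p$. Then $H\cap N\ne1$, so $\lambda=[A:N_A(H\cap N)]>1$. The number $\lambda$ divides $\abs{\Aut(N)}$, and $p\lambda$ divides $n$. Under (I) we have $p=2$, and $\lambda$ divides $\abs{\GL_4(2)}$, so $n$ is divisible by $4$, $6$, $10$ or $14$. Under (II) we have $p=3$, and $\lambda$ divides $\abs{\GL_4(3)}$, so $n$ is divisible by $2$, $9$, $5$ or $13$. Both are excluded.

Hence $\abs N=p$. An intransitive subgroup of $\AGL_1(p)$ has a fixed point, so after conjugating $S$ in $M$ we may assume that $H\cap M\le S$. We claim that $S$ lies in a complement $C$ of $N$ in $A$.

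The index $r=[A:HN]=n/p$ is prime to $p$, and $HN$ splits over $N$. By Gasch\"utz's theorem, $A=N\rtimes Q$. Let $\bar H$ and $\bar S$ be the images of $H$ and $S$ in $Q$, so $Q=\bar H\bar S$. The groups $H$ and $S$ are the graphs of cocycles $\alpha:\bar H\to N$ and $\beta:\bar S\to N$, which agree on $\bar H\cap\bar S$. There is only one double coset, so Mackey's formula gives
\[
\res^Q_{\bar S}\cor^Q_{\bar H}[\alpha]
=\cor^{\bar S}_{\bar H\cap\bar S}\res^{\bar S}_{\bar H\cap\bar S}[\beta]=r[\beta].
\]
Thus $\beta$ extends to a cocycle on $Q$, whose graph is the required $C$.

If $HC\ne A$, then $S=C$ by maximality, so $M=A$ and $H\le S$. Assume therefore that $HC=A$. Then $H\cap C$ has index $p$ in $H$ and contains $H\cap M$, so $p$ divides $[H:H\cap M]=[A:M]$. Since $S=M\cap C$ and $MC=A$, we have $\Delta\cong A/M\times A/C$. Over $\Z$ and for odd $p$, all cycles of $\sigma$ on both factors have length divisible by $p$, so $\sigma$ would have at least $p$ cycles on $\Delta$. Hence $p=2$ under (I). Under either hypothesis we now have $5\nmid n$.

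The group $H^*=(H\cap C)N$ has index $n$. It is intransitive on $A/M\cong H/(H\cap M)$, because $H\cap M\le H\cap C<H$. By induction, applied to $A/N$, there is a proper subgroup $U\ge M$ which contains a conjugate of $H^*$. As $A=HM$, the conjugating element can be taken in $H$. Since $HU=A$, it follows that $H\cap U$ is conjugate in $H$ to $H\cap C$. So $A/U$ and $A/C$ are isomorphic $H$-sets of size $p$. Moreover $CU=A$ and $S\le C\cap U$, so $\sigma$ has at most two cycles on $A/C\times A/U$.

If $p=2$, then $H\cap C=H\cap U$. The third subgroup of index $2$ above $C\cap U$ contains both $H$ and $S$, and we are done.

If $p=3$, then the sign characters of $A$ on $A/C$ and $A/U$ agree on $H$, and hence on $A$ because $n$ is odd. But an element of $\sym_3\times\sym_3$ with at most two cycles on the nine points has order $6$, so its components have different signs. This is a contradiction.

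Finally let $p\ge17$, $p\ne31$. The action on $A/C$ is affine, so $\sigma$ is a $p$-cycle there by Proposition \ref{P:list}(a). Hence it is not a $p$-cycle on $A/U$. By the same proposition, the group induced on $A/U$ contains $\alt_p$ or is $\M{23}$. The image of $H$ in it has order dividing $p(p-1)$, and so has index divisible by $4$. This index divides $n$, a contradiction.
\end{proof}

\section{Applications}

From now on $L$ is the splitting field of $f$, $H$ is the stabilizer of $x$, and $\Omega=A/H$ is the set of roots.

\subsection{Conditions on the degree}\label{SS:Deg}

\begin{Theorem}\label{T:Z}
Let $n\ge2$, and let $f$ run through the irreducible polynomials of degree $n$ in $\Q(t)[X]$.
\begin{itemize}
\item[(a)] The root field of every $f$ with infinite $\Red_f(\Z)$ contains a Siegel field if and only if $n$ is plain and $14\nmid n$.
\item[(b)] $\Exc_f(\Z)$ is finite for every $f$ if and only if $n$ is plain, $14\nmid n$ and $5\nmid n$.
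\end{itemize}
\end{Theorem}

\begin{Theorem}\label{T:R}
Let $n\ge2$. The set $\Exc_f(R)$ is finite for all $k$, all $R$ and all irreducible $f\in k(t)[X]$ of degree $n$ if and only if $n=2$, or $n$ is plain and prime to $2\cdot5\cdot7\cdot11\cdot13\cdot31$.
\end{Theorem}

\begin{Remark*}
For an odd prime $n$, Theorem \ref{T:Z}(a) is \cite[Theorem 5.19]{Mu02}. The first composite degrees covered by Theorem \ref{T:Z} are $22,26,33,34,38,39$, and the first covered by Theorem \ref{T:R} are $51,57,69$. The reciprocals of the forbidden divisors have a convergent sum. So all three sets of degrees have positive density, by the Heilbronn--Rohrbach inequality \cite{Hall}.
\end{Remark*}

We first supply the examples. The following construction combines two from \cite[Remark 5.14, Theorem 5.22]{Mu02}.

\begin{Lemma}\label{L:wreath}
Let $h\in\Z[Z]$ have geometric monodromy group $G_0$. Suppose that $G_0$ is primitive and not regular on the set $\Gamma$ of $j$-subsets of the roots of $h(Z)-t$. For each $\ell\ge1$ there is an $f\in\Q(t)[X]$ with infinite $\Red_f(\Z)$, whose geometric Galois group is the primitive group $G_0\wr C_\ell$ on $\Gamma^\ell$.
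\end{Lemma}

\begin{proof}
Choose $c\in\Z$ such that the finite critical values of $h+c$ have distinct non-zero $\ell$-th powers, and put $g=(h+c)^\ell$. Let $s^\ell=t$. The splitting fields of the polynomials $h(Z)+c-\zeta s$ over $\bar\Q(s)$, where $\zeta^\ell=1$, have disjoint sets of finite branch points. They are linearly disjoint because the affine line is simply connected. So $g$ has geometric monodromy group $G_0\wr C_\ell$.

Consider the sets of roots of $g(Z)-t$ which meet each of the $\ell$ blocks in $j$ points. The action on them is the product action, which is primitive \cite[Lemma 2.7A]{DM}. Let $f$ define the fixed field of the stabilizer of one such set in $\Gal(g(Z)-t/\Q(t))$. This stabilizer is intransitive on the roots of $g(Z)-t$, so almost all of $g(\Z)$ lies in $\Red_f(\Z)$.
\end{proof}

\begin{Lemma}\label{L:ex}
Let $n=m^\ell$ with $m\ge3$, $\ell\ge2$, or $n=\binom mj$ with $2\le j\le m/2$, or $n\in\{4,14\}$. Then there is an irreducible $f\in\Q(t)[X]$ of degree $n$ with infinite $\Red_f(\Z)$ whose root field contains no Siegel field. In the first case, and in the second if $j<m/2$, the Galois group can be taken primitive.
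\end{Lemma}

\begin{proof}
The polynomial $h=Z^m-Z$ has group $\sym_m$, with a transposition at each of its $m-1$ finite branch points. For the primitive cases apply Lemma \ref{L:wreath} with $j=1$ or $\ell=1$. Then $\abs I=m\ell$. If the root field were a Siegel field, $n$ would divide $2m\ell$. This leaves $n=4^2$ and $n=\binom52$. There the indices of the inertia generators add up to $3\cdot4+6+14$ and $4\cdot3+8$, so the genus is $1$.

For $j=m/2$ let $H=\sym_j\times\sym_j$ in the monodromy group of $h$. The only maximal subgroup above $H$ is the stabilizer of a partition into two halves. There are at least three such partitions, and the $m$-cycle $\sigma$ fixes one. By Lemma \ref{L:basic}, no Siegel subgroup contains $H$.

For $n=4$ take $f=X^4-(2t+1)X^2+t$. The equation $w^2=2y^2+2y+1$ has infinitely many integral solutions, and for these
\[
f(y^2,X)=(X^2+wX+y)(X^2-wX+y).
\]
The Galois group is dihedral of order $8$, so $\Q(x^2)$ is the only proper intermediate field. It has two rational places above $t\mapsto\infty$, so it is not a Siegel field, and neither is $\Q(x)$.

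For $n=14$ we use that $\AGL_3(2)$ is the monodromy group of a function of degree $8$ with two poles which has Siegel type over $\Z$ \cite[Section 5]{Mu13}. Let $H$ be the stabilizer of an affine plane. The index of a Siegel subgroup above $H$ would divide $14$ and $2\abs I=8$. But $\AGL_3(2)$ is perfect.
\end{proof}

\begin{proof}[Proof of Theorems \ref{T:Z} and \ref{T:R}]
The conditions are sufficient by Lemma \ref{L:Red}, Lemma \ref{L:basic}(b) and Proposition \ref{P:plain}. For $n=2$ just note that $HS\ne A$ implies $S\le H$.

For necessity, Lemma \ref{L:mult} shows that one example for each forbidden divisor is enough. Lemma \ref{L:ex} covers the squares of primes, the binomial coefficients, and $14$. D\`ebes and Fried \cite{DF} found $h\in\Q[X]$ of degree $5$ such that $h(X)-\bar t$ is reducible without a rational root for infinitely many $\bar t\in\Z$. This proves Theorem \ref{T:Z}.

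In each of the degrees $7,11,13,31$ there are polynomials $h_1,h_2$ over a number field $k$ such that $h_1(X)-h_2(Y)$ is reducible and has no factor linear in $X$, see \cite{Fr73}, \cite{CC}. Let $R$ contain the coefficients of $h_2$, and put $f=h_1(X)-t$. By Hilbert's theorem, infinitely many elements of $h_2(\Z)$ lie in $\Exc_f(R)$.

It remains to treat $n=2a$ with $a\ge3$. Take $k=\Q$, $R=\Z[1/6]$ and
\[
h(X)=X^{a-1}(X-1),\qquad f(t,X)=h(X)^2-th(X)+1.
\]
The polynomial $h$ has group $\sym_a$. Its non-zero critical value is not $\pm1$, so it gives a transposition in $A$. Hence $A=\sym_a\wr C_2$, and $\Q(h(x))$ is the only proper intermediate field. As $t=h(x)+1/h(x)$, the value sets removed in the definition of $\Exc_f(R)$ avoid the interval $(-2,2)$.

For a unit $u$ of $R$, let $\xi,\xi'$ be the roots of
\[
q_u(X)=X^2-(u+1-u^{1-a})X+u.
\]
Then $h(\xi)h(\xi')=u^{a-1}q_u(1)=1$. So $\xi$ and $\xi'$ are roots of $f(\bar t,X)$, where $\bar t=h(\xi)+h(\xi')\in R$. If $u$ is close to $1$, then $\xi$ and $\xi'$ are non-real complex conjugates, so $q_u$ divides $f(\bar t,X)$ and $\abs{\bar t}\le2$. The units of $R$ accumulate at $1$, and each $\bar t$ comes from finitely many $u$. So $\Exc_f(R)$ is infinite.
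\end{proof}

\subsection{Doubly transitive Galois groups}\label{SS:Doubly}

\begin{Theorem}\label{T:doubly}
Suppose that $A$ is doubly transitive on the roots of $f$.
\begin{itemize}
\item[(a)] If $\Red_f(R)$ is infinite, then $k(t,x)$ is a Siegel field. In particular it is rational.
\item[(b)] $\Exc_f(R)$ is finite if $n>81$. Over $\Z$ it is finite if $n\ne5$.
\end{itemize}
\end{Theorem}

Let $S$ be a Siegel subgroup with $HS\ne A$. It is core-free, since non-trivial normal subgroups of $A$ are transitive on $\Omega$. By \cite[Theorem 5.11]{Mu02} and its proof, the permutation character on $\Omega$ is a summand of that on $\Delta=A/S$, and $f$ is absolutely irreducible of genus $0$. In particular, no subgroup has more orbits on $\Omega$ than on $\Delta$. The next lemma settles the case isolated in \cite[Remark 5.15]{Mu02}.

\begin{Lemma}\label{L:design}
Suppose that $\sigma$ has two cycles of length $n/2$ on $\Omega$, and that $S$ is not conjugate to $H$. Then we are not working over $\Z$, and $S$ has an orbit of odd length on $\Omega$.
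\end{Lemma}

\begin{proof}
We have $\abs\Delta\le2\abs I=n$, so the two permutation characters are equal. Thus $A$ is doubly transitive on $\Delta$, and $S$ has two orbits on $\Omega$, both of length at least $2$. The $n$ translates of the smaller orbit form a symmetric $2$-design, so $\alt_n\nleq A$. Proposition \ref{P:list}, applied to $\Delta$, gives $n\le81$, and $n\le16$ over $\Z$.

By Kantor \cite{Ka}, a symmetric design with a doubly transitive group consists of the points and hyperplanes of a projective space, or has $11$ or $176$ points, or has $4^e\ge16$ points and an affine automorphism group. In the first case $n=q\kappa+1$, where $q$ is the order of the space and $\kappa$ is the size of a hyperplane. As $n$ is even, $q$ and $\kappa$ are odd and $n\ge40$, which gives the assertion.

In the last case $n=16$ by \eqref{E:order}, so $A$ is an affine group on $V=\F_2^4$. We show that this is impossible. As $\sigma$ has order $8$, its linear part $\sigma_0$ is a single unipotent Jordan block. So $\sigma_0$ fixes just one non-zero vector and has index $10$, whereas $\sigma$ has index $14$. The linear parts of the geometric Galois group form a normal subgroup $G_0$ of the stabilizer of $0$ in $A$. Its orbits on $V\setminus\{0\}$ have equal odd length, so each contains a fixed vector of $\sigma_0$. Hence $G_0$ is transitive on these $15$ vectors.

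The indices of the branch cycles on $\Omega$ add up to $30$. An affine map has at most as many fixed points as its linear part, so passing to the linear part does not increase the index. Hence the indices of the linear parts add up to at most $26$. But the Riemann--Hurwitz formula in degree $15$ requires at least $28$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:doubly}]
We may assume that $\Red_f(R)$ is infinite. First work over $\Z$. Then $D$ is transitive on $\Omega$, so $\sigma$ has one cycle or two of equal length. If there are two, every $S$ as above is conjugate to $H$ by Lemma \ref{L:design}, and (a) and (b) follow. If there is one, the root field is that of $h(X)-t$ for an indecomposable $h\in\Q[X]$. For such $h$, Fried's theorem says that the exceptional set is finite unless $\deg h=5$, see \cite{DF}, \cite{Ko}.

Now consider the other pairs $(k,R)$. A function field of genus $0$ with a place of odd degree is rational. Unless $\sigma$ has two cycles of equal length on $\Omega$, there is a rational place above $t\mapsto\infty$. In the remaining case, Lemma \ref{L:design} gives a root $x'$ such that $k(z,x')$ has odd degree over the fixed field $k(z)$ of $S$. Above a rational place of $k(z)$ there is then a place of odd degree, and its restriction to $k(t,x')$ has odd degree too. This proves (a).

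By (a), Proposition \ref{P:list} applies to $\Omega$. If $n>81$, then either $A$ is affine of prime degree, or $\alt_n\le A$. In the latter case $S\cap\alt_n=\alt_{n-1}$ by Lemma \ref{L:normal}. In both cases $S$ fixes a root, and Lemma \ref{L:Red}(b) applies.
\end{proof}

\begin{Remark}
M\"uller asks \cite[Question 5.16]{Mu02} whether an extension of $k(t)$ with the same permutation character as a rational field must be rational. This fails without double transitivity. Our example is modelled on the classical pair $\Q(\sqrt[8]c)$, $\Q(\sqrt[8]{16c})$, see \cite{Pe}.

Let $F=\Q(u,v)$ with $u^2-3v^2=1$. Put $w=u+v\sqrt3$ and $w^8=a+b\sqrt3$. Then $F$ and $\Q(a,b)$ are rational, say $\Q(a,b)=\Q(t)$. As $a$ and $b$ are forms of degree $8$ in $u,v$, they lie in $E=\Q(\sqrt2u,\sqrt2v)$. This is the function field of the conic $U^2-3V^2=2$, which has no $3$-adic point. So $E$ is not rational.

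Let $\zeta$ be a primitive $8$-th root of unity. The conjugates $(u_j,v_j)$ of $(u,v)$ over $\Q(t)$ are given by $u_j\pm v_j\sqrt3=(\zeta^jw)^{\pm1}$ with $j\in\Z/8\Z$. An automorphism of $\Q(\sqrt3,\zeta,w)/\Q(t)$ has the form $\sqrt3\mapsto\varepsilon\sqrt3$, $\zeta\mapsto\zeta^c$, $w\mapsto(\zeta^iw)^\varepsilon$, and acts on these conjugates by $j\mapsto\varepsilon cj+i$. On the pairs $(\sqrt2u_j,\sqrt2v_j)$ it acts in the same way if $c\equiv\pm1\pmod8$, and by $j\mapsto\varepsilon cj+i+4$ otherwise. In the latter case $\gcd(\varepsilon c-1,8)$ divides $4$, so the numbers of fixed points agree. Hence $E$ and $F$ have the same permutation character.
\end{Remark}

\subsection{Primitive Galois groups}\label{SS:Prim}

By \cite[Theorem 5.22]{Mu02}, M\"uller's criterion \cite[Theorem 5.21]{Mu02} is best possible in terms of composition factors. In terms of the action we have the following.

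\begin{Theorem}\label{T:prim}
Suppose that $A$ is primitive and not affine on the roots of $f$, and that $\Red_f(R)$ is infinite. Then $A$ is almost simple or of product type. That is, its socle $T^\ell$ acts coordinatewise on $\Omega=\Gamma^\ell$, where the simple group $T$ is the socle of a primitive group on $\Gamma$. Moreover, one of the following holds.
\begin{itemize}
\item[(a)] $T=\alt_m$ acts on the $j$-subsets of $m$ letters, with $m\ge5$ and $1\le j<m/2$.
\item[(b)] $T\in\cE$.
\end{itemize}
Over $\Z$ we can replace (b) by
\begin{itemize}
\item[(b$'$)] $T=\PSL_2(q)$ acts on the points of the projective line with $q\in\{5,8,9\}$, or on its $2$-subsets with $q\in\{8,9\}$.
\end{itemize}
Each pair $(T,\Gamma)$ in (a) and (b$'$) occurs over $\Z$, for every $\ell\ge1$.
\end{Theorem}

\begin{Theorem}\label{T:primdeg}
There is an irreducible $f\in\Q(t)[X]$ of degree $n$ with primitive Galois group and infinite $\Exc_f(\Z)$ if and only if $n=5$, or $n=m^\ell$ with $m\ge3$ and $\ell\ge2$, or $n=\binom mj$ with $2\le j<m/2$.
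\end{Theorem}

We use two known results. By the O'Nan--Scott theorem \cite{LPS}, a non-affine primitive group $A$ with point stabilizer $H$ satisfies one of the following.
\begin{itemize}
\item[(1)] $A$ has two minimal normal subgroups, and they are isomorphic.
\item[(2)] $A$ has a unique minimal normal subgroup $T_1\times\dots\times T_\ell$, and $N_H(T_1)$ induces all inner automorphisms of $T_1$. These are the diagonal and twisted wreath types.
\item[(3)] $A$ is almost simple or of product type. Then $\Gamma=T_1/(H\cap T_1)$, and the group of automorphisms of $T_1$ induced by $N_A(T_1)$ is primitive on $\Gamma$.
\end{itemize}
Secondly, let $h,h^*\in k[X]$ be such that $h(X)=h^*(Y)$ is an absolutely irreducible curve of genus $0$ with at most two places at infinity. Bilu and Tichy \cite{BT} show that, up to linear changes, $(h,h^*)$ is one of their standard pairs. Each of these contains a power, a Dickson polynomial or a quartic. So $h$ or $h^*$ has a solvable monodromy group.

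\begin{proof}[Proof of Theorem \ref{T:prim}]
Let $S$ be a Siegel subgroup with $HS\ne A$. It is core-free by primitivity. Take $N$, $M$, $\Delta_0$ from Lemma \ref{L:normal}; we are in case (ii) or (iii). Since $A=HN$, the group $H\cap M$ is intransitive on $\Delta_0$. As $\sigma$ is transitive on $A/M$, the element $\tau=\sigma^{[A:M]}$ lies in $M$. It has at most two cycles on $\Delta_0$, and over $\Z$ these have equal length.

\medskip\noindent\emph{Type (1) is impossible.} Let $N^*\cong N$ be the second minimal normal subgroup, and put $M^*=SN^*$. The centralizer of $N$ in the symmetric group on $\Delta_0$ has order less than $\abs T$. So $N^*\le M$ would imply that $N^*$ is trivial on $\Delta_0$, although $S$ is core-free. If $N\le M^*$, then $N$ centralizes the transitive group $N^*$ on $M^*/S\supseteq\Delta_0$, so it acts regularly on $\Delta_0$, which is false. Hence the group $P=MM^*=SNN^*$ induces non-solvable groups on both $P/M$ and $P/M^*$.

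By Lemma \ref{L:basic}(c), $\sigma$ is transitive on $A/M$ and on $A/M^*$. So the fixed fields of $M$ and $M^*$ are $k(y)$ and $k(y^*)$, where $h(y)=h^*(y^*)$ generates the fixed field of $P$, for polynomials $h,h^*$ with non-solvable monodromy groups. The curve $h(X)=h^*(Y)$ is irreducible because $P=MM^*$, and its function field lies in the fixed field of $S$. This contradicts the theorem of Bilu and Tichy.

\medskip\noindent\emph{Type (2) is impossible.} Put $K=T_1$ in case (ii) and $K=T_1T_2$ in case (iii), and let $C$ be the centralizer of $K$ in $A$. The group $N_A(S\cap K)$ contains $S$ and $C$. It does not contain $N$, so it is core-free. By Lemma \ref{L:two}, the commutator subgroup $C'$ lies in $S$. It commutes with the transitive group $K$, so it is trivial on $\Delta_0$. If $H\cap KC$ projected onto $K$, then its commutator subgroup would lie in $H\cap KC'$ and be transitive on $\Delta_0$. Therefore
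\begin{equation}\label{E:inner}
\text{$N_H(K)$ does not induce all inner automorphisms of $K$.}
\end{equation}
This excludes type (2) in case (ii).

Consider case (iii). An element of $B_0\times B_0$ whose components have the same cycle type has at least $a\ge5$ cycles on $\Delta_0$. If $\tau$ interchanged the coordinates, then $\tau^2$ would be such an element, with at most four cycles. So $\tau$ acts as an element of $B_0\times B_0$, one component having one cycle and the other two. Exactly one component is even. So $\tau$ induces an inner automorphism on exactly one of $T_1$ and $T_2$, and these two factors lie in different $I$-orbits.

Form the graph on the $T_i$ whose edges are the conjugates of $\{T_1,T_2\}$. Since $I$ is transitive on the edges, the graph is bipartite, with two $I$-orbits as its parts. It is regular, so the parts have the same size $s$. As $\sigma^s$ fixes all vertices, there are at most $s$ edges. So the graph is a perfect matching, and $N_A(T_1)=N_A(T_2)$.

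Let $J$ be the image of $N_H(T_1)$ in $\Aut(T_1)\times\Aut(T_2)$, and let $J_0$ be the last term of its derived series. The outer automorphism group of $T$ is solvable, so $J_0\le T_1\times T_2$. In type (2), $J_0$ projects onto both factors, so it is diagonal by \eqref{E:inner}. Hence the two components of an element of $J$ are both inner or both outer. This is contradicted by $\tau\in N_H(T_1)N$.

\medskip\noindent\emph{The component.} So $A$ is of type (3). Let $B$ be the primitive group on $\Gamma$ induced by $N_A(T_1)$, and let $B_\gamma$ be the point stabilizer with $B_\gamma\cap T_1=H\cap T_1$.

Suppose that $T=\alt_m$ with $m\ge7$ acts naturally on $\Delta_0$, or on its two coordinates. This holds whenever $T\notin\cE$. As $H\cap N=\prod(H\cap T_i)$ is intransitive on $\Delta_0$, and its factors are conjugate, $H\cap T_1$ is intransitive on the $m$ letters. If $B_\gamma$ were transitive on the letters, the two orbits of its even part would be blocks. By maximality $B_\gamma$ would be the full stabilizer of this partition, whose even part is transitive. So $B_\gamma$ is a maximal subgroup which is intransitive, and (a) holds.

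Over $\Z$ there remain $T=\alt_5$, $\alt_6$ and $\PSL_2(8)$. The primitive actions with these socles are those in (a) and (b$'$), and two more. One is that of $\PSL_2(8)$ of degree $28$. There $H\cap T_1$ is dihedral of order $18$ and is transitive on the nine points of $\Delta_0$, a contradiction.

The other is that of $\alt_6$ of degree $36$. There $B\nleq\sym_6$, and $H\cap T_1$ is dihedral of order $10$, so $H$ is the normalizer of a Sylow $5$-subgroup of $N$. Put $\rho=\sigma^\ell$. Then $N_A(T_1)=\gen\rho M$, and $\tau$ is a power of $\rho$. We have $\abs{\Delta_0}\in\{6,10,20\}$, and the centralizer of $T_1$ in the symmetric group on $\Delta_0$ has order at most $2$. So the automorphism which $\rho$ induces on $T_1$ has order divisible by the odd part of $\abs{\Delta_0}$. If $\abs{\Delta_0}=6$, then $M$ and $\rho$ induce elements of $\sym_6$, because the elements of $\Aut(\alt_6)\setminus\sym_6$ have order prime to $3$. This contradicts $B\nleq\sym_6$. Otherwise, as $I$ permutes the $T_i$ transitively, the Sylow $5$-subgroup of $\gen\rho$ acts on each $T_i$ as a Sylow $5$-subgroup $P_i$ of $T_i$. Then $D$ normalizes $\prod P_i$, so it lies in a conjugate of $H$. But $D$ is transitive on $A/S$, again a contradiction.

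\medskip\noindent\emph{Existence.} Apply Lemma \ref{L:wreath} to $Z^m-Z$, and to integral multiples of the polynomials in $\Q[Z]$ of degrees $6$, $9$, $10$ with geometric monodromy groups $\PGL_2(5)$, $\PgL_2(8)$, $\PgL_2(9)$ from \cite{Mu95}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T:primdeg}]
The listed degrees occur by Lemma \ref{L:ex} and \cite{DF}. Suppose that $n$ is not listed, $A$ is primitive, and $\Exc_f(\Z)$ is infinite. By Theorems \ref{T:Z} and \ref{T:doubly}, $n$ is not prime and $A$ is not doubly transitive. So $A$ is affine by Theorem \ref{T:prim}, and $n=2^d$ with $d$ prime. Primitive groups of degree $4$ or $8$ are doubly transitive, so $d\ge5$.

Write $A=V\rtimes H$ with $V=\F_2^d$. By Clifford's theorem, each non-trivial normal subgroup of $H$ is irreducible on $V$. Let $S$ be a Siegel subgroup with $HS\ne A$. By Lemma \ref{L:normal}, the subspace $W=S\cap V$ satisfies $1<\abs{V/W}\le16$. It is invariant under $H_1=H\cap SV$, so $H_1$ is a core-free Siegel subgroup of $H\cong A/V$. Apply Lemma \ref{L:normal} to $H_1<H$, and let $N$ be the resulting minimal normal subgroup of $H$.

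If $N$ is abelian, then $H\le\gL_1(2^d)$ has odd order. Complex conjugation inverts $\sigma$, so $\sigma$ has trivial image in $H$. Then $[H:H_1]\le2$, which is absurd.

So $N$ is non-abelian. As $d$ is prime, $V$ is absolutely irreducible for $N$ and is not a proper tensor product. Thus $N$ is simple, hence alternating or $\PSL_2(8)$. For $\alt_5,\dots,\alt_9$ and $\PSL_2(8)$, all non-trivial irreducible $2$-modular degrees are even. If $N=\alt_m$ with $m\ge10$, then $H_1\cap N=\alt_{m-1}$ is too large to act non-trivially on $V/W$. By Frobenius reciprocity, $V$ embeds into the permutation module $\F_2^m$. The only non-trivial composition factor of this module has even dimension. In each case we contradict that $d$ is odd.
\end{proof}

\end{document}
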